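\documentclass[preprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-2}

\def\bra#1{\langle #1|}
\def\ket#1{|#1\rangle}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{A conformally covariant Root-$T\overline{T}$ operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Root-$T\overline T$ operator in two dimensional quantum conformal field theory which is covariant under global conformal transformations. Exactly one normal ordering of the powers of the stress tensor is covariant and factorizes over decoupled theories, and its generating function turns correlators into thermal ones. Its Schwinger integral defines a deformation which preserves global conformal symmetry to first order, and we compute the variations of scaling weights and three-point couplings. Virasoro symmetry is nevertheless broken for every central charge $c>0$, both with this ordering and with the standard one.
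\end{abstract}

\maketitle

\section{Introduction}

The $T\overline T$ operator exists in the quantum theory \cite{Zam} and generates a solvable flow \cite{SZ,CNST}. Its square root $R=\sqrt{T\overline T}$ was proposed in \cite{RTT,BA,FSST} as a classically marginal deformation. Whether it stays marginal after quantization is a harder question, because one must define both the products of stress tensors at a point and their square root. Holographic and large-$c$ treatments \cite{EFS,HOR} work with the classical value of the stress tensor. The geometric method of \cite{LHL} gives two- and three-point functions for the combined flow, in which the dimensionful $T\overline T$ coupling is also present.

The closest earlier work is that of Hadasz and von Unge \cite{HvU}, whose framework we adopt. They write $R=\sqrt T\sqrt{\overline T}$ and define each factor by a Schwinger integral, which we put in the subtracted form
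\begin{equation}
\label{schwinger}
\sqrt{T}=\frac{1}{2\sqrt\pi}\int_0^\infty\frac{ds}{s^{3/2}}\left(1-:\!e^{-sT}\!:\right).
\end{equation}
With the standard normal ordering they find that the weight $\Delta$ of a primary field varies by
\begin{equation}
\label{standard}
\delta\Delta=-\pi\lambda_{\rm st}(\Delta)^2,\qquad
\lambda_{\rm st}(\Delta)=\frac{\sqrt2\,\Gamma\left(\frac{\Delta+1}{2}\right)}{\Gamma\left(\frac\Delta2\right)}.
\end{equation}
Their $\sqrt T$ is not covariant under special conformal transformations, so they could not extract a variation of the three-point coupling. They observed that $:\!T^2\!:$ is repaired by subtracting $\frac3{10}\partial^2T$, and left two questions open. Does a covariant ordering of all powers of $T$ exist, and is it unique? Is the deformed theory conformal?

We answer the first question completely. We answer the second, to first order in the coupling, for orderings which factorize over decoupled theories as the standard one does. Our results are the following.
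\begin{itemize}
\item Covariant orderings exist, and they are not unique from $T^3$ on. Exactly one of them factorizes, and we find its generating function in closed form.
\item With this ordering the deformed correlators of any number of scalar primaries are globally conformally covariant, with
\begin{equation}
\label{main}
\delta\Delta=-\pi\lambda(\Delta)^2,\qquad
\lambda(\Delta)=\sqrt{\frac3\pi}\int_0^\infty\frac{du}{u^2}\left[1-\left(\frac{u}{\sinh u}\right)^{2\Delta}\right].
\end{equation}
The variation of the three-point coupling is a convergent integral which does not depend on the positions of the fields.
\item The global conformal algebra deforms consistently, but $L_{-2}$ does not, for any $c>0$. The same obstruction occurs for the ordering of \cite{HvU}.
\end{itemize}

We work in a unitary CFT with $c=\bar c>0$. The fields $V_j$ are primaries of weights $(\Delta_j,\Delta_j)$ with $\Delta_j>0$, and $G=\langle\prod_{j=1}^mV_j(w_j,\bar w_j)\rangle$. For $m\geq4$ we assume the usual formalism of radial quantization, with $e^{-tH}V_j(1,1)e^{-tH}$ bounded for all $t>0$, where $H=L_0+\bar L_0$. The path integral weight is multiplied by $\exp(\epsilon\int d^2z\,R)$, with $d^2z$ the area element, and $\delta$ denotes the coefficient of $\epsilon$.

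Section \ref{general} constructs the ordering and proves covariance for general $m$. Its subsections treat the two-point function, the three-point function and the conformal algebra. Section \ref{conclusions} describes what remains open. Appendix \ref{semi} concerns large weights, Appendix \ref{free} the free scalar, and Appendix \ref{proofs} contains the analytic estimates.

\section{The general case}
\label{general}
\setcounter{equation}{0}

Let $\mathfrak n$ be the Lie algebra spanned by $L_{-k}$, $k\geq2$, and identify its enveloping algebra $U(\mathfrak n)$ with the universal vacuum module. By an \emph{ordering} we mean a sequence $\tau_n\in U(\mathfrak n)$, possibly depending on $c$, where $\tau_n$ has weight $2n$ and equals $L_{-2}^n$ plus monomials with fewer than $n$ factors. The ordered power $T^n(z)$ is the field of the state $\tau_n\ket0$, and the ordered exponential is the field of $E\ket0$, where
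\begin{equation}
E=\sum_{n\geq0}\frac{(-s)^n}{n!}\,\tau_n .
\end{equation}
The standard ordering is $\tau_n=L_{-2}^n$.

We call an ordering \emph{covariant} if $L_1\tau_n\ket0=0$ for all $n$. We call it \emph{factorizing} if
\begin{equation}
\label{factor}
E_{c'+c''}[L'+L'']=E_{c'}[L']\,E_{c''}[L'']
\end{equation}
for commuting Virasoro algebras with any $c',c''>0$. This is the quantum form of $e^{-s(T'+T'')}=e^{-sT'}e^{-sT''}$.

\emph{There is exactly one covariant factorizing ordering.} To prove this, set $L''=0$ in (\ref{factor}). It follows that $E$ does not depend on $c$. Equation (\ref{factor}) then says that the coefficients of $\log E$ are primitive elements of $U(\mathfrak n)$, and these are precisely the elements of $\mathfrak n$ \cite{Serre}. The factorizing orderings are therefore
\begin{equation}
\label{group}
E=\exp\Big(\sum_{k\geq1}a_ks^kL_{-2k}\Big),\qquad a_1=-1 .
\end{equation}
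Expanding in nested commutators gives
\begin{equation}
\label{conj}
E^{-1}L_1E=L_1-3sL_{-1}+\sum_{k\geq2}b_ks^kL_{1-2k},
\end{equation}
where $b_k$ equals $(2k+1)a_k$ plus a polynomial in $a_1,\dots,a_{k-1}$. The states $L_{1-2k}\ket0$ with $k\geq2$ are nonzero, so covariance holds if and only if all $b_k$ vanish. These equations determine the $a_k$ recursively, which proves the claim.

The first two equations are $5a_2+\frac32=0$ and $7a_3-2a_2+\frac12=0$. Hence $a_2=-\frac3{10}$, $a_3=-\frac{11}{70}$ and
\begin{equation}
\tau_2=L_{-2}^2-\tfrac35L_{-4},\qquad
\tau_3=L_{-2}^3-\tfrac95L_{-4}L_{-2}-\tfrac67L_{-6}.
\end{equation}
The first of these is the repaired square of \cite{HvU}.

We can also count the covariant orderings which need not factorize. Let $p(N)$ be the number of partitions of $N$ into parts $\geq2$. Apart from $\ket0$, the vacuum module is a sum of lowest weight $sl_2$ modules of positive weight, so $L_1$ maps weight $2n$ onto weight $2n-1$. Fixing the coefficient of $L_{-2}^n$ is one further condition, and we have just shown that it can be met. The covariant $\tau_n$ thus form an affine space of dimension
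\begin{equation}
p(2n)-p(2n-1)-1=0,\,0,\,1,\,2,\,3,\,6,\dots\qquad(n=1,2,\dots).
\end{equation}

We next sum the series. Put $z=0$. By the Ward identity, $L_n$ with $n\leq1$ acts on the correlator as $-D_n$, where $D_n=\sum_j\big(w_j^{n+1}\partial_j+(n+1)\Delta_jw_j^n\big)$. An exponential (\ref{group}) therefore acts as a change of coordinate,
\begin{equation}
\label{coord}
(\mathcal EG)(w)=\prod_jf'(w_j)^{\Delta_j}\,G\big(f(w_j)\big),\qquad f(w)=w+\frac sw+\dots
\end{equation}
Descendant fields transform by the corresponding finite transformation law \cite{Gab}.

For the covariant ordering, (\ref{conj}) becomes $D_1\mathcal E=\mathcal E(D_1-3sD_{-1})$. Applied to the function $w$, with $\Delta=0$, this gives $w^2f'=f^2-3s$. In the variables $x=1/w$ and $F=1/f$ it reads $F'=1-3sF^2$ with $F(0)=0$, so that
\begin{equation}
\label{tanh}
F(x)=\frac{\tanh\sigma x}{\sigma},\qquad \sigma^2=3s .
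\end{equation}
The standard ordering has instead $F=x/\sqrt{1+2sx^2}$ \cite{HvU}. From now on $E_\sigma(z)$ denotes the covariant exponential.\footnote{Both exponentials are known in open string field theory. The standard one creates the butterfly state \cite{GRSZ}, and the inverse of ours at $s=-1/3$ creates the sliver \cite{RZ}. Absorbing stress tensor insertions into a thermal change of coordinate is also the method of \cite{FKW}.}

Since $F$ is a M\"obius function of $e^{2\sigma x}$, inserting $E_\sigma$ puts the theory at temperature $\sigma/\pi$. To state this precisely, let $x_j=1/(w_j-z)$ and $x_{ij}=x_i-x_j$, and introduce the cylinder correlator
\begin{equation}
C(y,\bar y)=\bra0V_1\,e^{-y_{12}L_0-\bar y_{12}\bar L_0}\,V_2\,e^{-y_{23}L_0-\bar y_{23}\bar L_0}\cdots V_m\ket0 ,
\end{equation}
with all fields at the point $1$. Then, for independent $\sigma$ and $\bar\sigma$,
\begin{equation}
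\label{Phi}
\Phi(\sigma,\bar\sigma)\equiv\Big\langle E_\sigma(z)\overline E_{\bar\sigma}(\bar z)\prod_jV_j\Big\rangle
=\prod_j\big(4\sigma\bar\sigma|x_j|^4\big)^{\Delta_j}\;C(2\sigma x,2\bar\sigma\bar x).
\end{equation}

The Schwinger integral now needs a direction $\theta=\arg\sigma=-\arg\bar\sigma$. The conditions $\Re(e^{i\theta}x_{ij})=0$ cut the circle of directions into open arcs, which we call \emph{chambers}. In a given chamber we label the fields so that $\Re(e^{i\theta}x_{j,j+1})>0$. Substituting $s=\sigma^2/3$ in (\ref{schwinger}), we \textbf{define}
\begin{equation}
\label{def}
\Big\langle R(z)\prod_jV_j\Big\rangle=\frac3\pi\int_0^{e^{i\theta}\infty}\!\frac{d\sigma}{\sigma^2}\int_0^{e^{-i\theta}\infty}\!\frac{d\bar\sigma}{\bar\sigma^2}
\Big[\Phi(\sigma,\bar\sigma)-\Phi(\sigma,0)-\Phi(0,\bar\sigma)+\Phi(0,0)\Big],
\end{equation}
with $\theta$ in the \emph{widest} chamber. If several chambers are widest we average over them. This rule selects the branch of the square root and is part of the definition.

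Appendix \ref{proofs} establishes three properties of (\ref{def}).
\begin{itemize}
\item The integral converges absolutely. It depends on $\theta$ only through the chamber, and opposite chambers give the same value.
\item It is locally bounded in $z$ away from the points $w_j$.
\item As $z\to w_j$, with $\lambda$ as in (\ref{main}),
\begin{equation}
\label{sing}
\Big\langle R(z)\prod_iV_i\Big\rangle=\frac{\lambda(\Delta_j)^2}{|z-w_j|^2}\,G+O\big(|z-w_j|^{-1}\big).
\end{equation}
\end{itemize}

Let $g$ be a M\"obius map acting on $z$ and all $w_j$. It sends $x_j$ to $x_j/g'(z)$ plus a constant independent of $j$, so the chambers rotate rigidly. If we also send $\sigma\to g'(z)\sigma$, then $\sigma x_{ij}$ is unchanged and (\ref{Phi}) is multiplied by $\prod_j|g'(w_j)|^{-2\Delta_j}$. The measure in (\ref{def}) supplies a factor $|g'(z)|^{-2}$. Thus $R$ \emph{transforms with weights $(1,1)$}. In particular (\ref{def}) is $O(|z|^{-4})$ at infinity, and by (\ref{sing}) the limit
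\begin{equation}
\label{ren}
\delta G=\lim_{\ell\to0}\Bigg[\int_{|z-w_j|>\ell}d^2z\,\Big\langle R(z)\prod_jV_j\Big\rangle+2\pi\log\ell\,\sum_j\lambda(\Delta_j)^2\,G\Bigg]
\end{equation}
exists. The subtraction is a multiplicative renormalization of each field.

The preimage of a disc of radius $\ell$ around $g(w_j)$ differs from the disc of radius $\ell/|g'(w_j)|$ around $w_j$ by an area $O(\ell^3)$. The integrand there is $O(\ell^{-2})$, so the difference drops out of the limit. Consequently
\begin{equation}
\prod_j|g'(w_j)|^{2\Delta_j}\,\delta G(gw)=\delta G(w)+2\pi\sum_j\lambda(\Delta_j)^2\log|g'(w_j)|\;G(w).
\end{equation}
With $\delta\Delta_j=-\pi\lambda(\Delta_j)^2$ this is the statement
\begin{equation}
\label{cov}
\prod_j|g'(w_j)|^{2(\Delta_j+\epsilon\delta\Delta_j)}\,(G+\epsilon\delta G)(gw)=(G+\epsilon\delta G)(w)+O(\epsilon^2).
\end{equation}
\emph{The deformed correlators are globally conformally covariant for every $m$, with the weights (\ref{main}).}

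\subsection{The two-point function}

Write $\varphi(u)=u/\sinh u$. For two fields of weight $\Delta$, equation (\ref{Phi}) gives $\Phi/G=\varphi(\sigma x_{12})^{2\Delta}\varphi(\bar\sigma\bar x_{12})^{2\Delta}$. There is only one pair of opposite chambers, and we find exactly
\begin{equation}
\frac{\langle R(z)V_1V_2\rangle}{\langle V_1V_2\rangle}=\lambda(\Delta)^2|x_{12}|^2=\lambda(\Delta)^2\frac{|w_{12}|^2}{|z-w_1|^2|z-w_2|^2}.
\end{equation}
In the variable $(z-w_1)/(z-w_2)$ the cut-off integral is elementary,
\begin{equation}
\label{log}
\int_{|z-w_j|>\ell}d^2z\,|x_{12}|^2=4\pi\log\frac{|w_{12}|}{\ell}+o(1).
\end{equation}
Hence $\delta G/G=-4\,\delta\Delta\log|w_{12}|$, and the normalization of the fields is unchanged.

The function $\lambda$ is positive and increasing, since $0<\varphi<1$ on the positive axis. The antiderivative $\coth u-1/u$ gives $\lambda(1)=\sqrt{3/\pi}$. For $\Delta=2$ we use $\sinh^{-4}u=\frac16(\sinh^{-2}u)''-\frac23\sinh^{-2}u$, integrate by parts twice and insert $\int_0^\infty u^2\sinh^{-2}u\,du=\pi^2/6$. This gives $\lambda(2)=\sqrt{3/\pi}\,(3+\pi^2)/9$, and so
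\begin{equation}
\label{values}
\delta\Delta\big|_{\Delta=1}=-3,\qquad \delta\Delta\big|_{\Delta=2}=-\frac{(3+\pi^2)^2}{27}.
\end{equation}

\subsection{The three-point function}

Here $G=C_{123}\prod_{i<j}|w_{ij}|^{-2\Delta_{ij}}$ with $\Delta_{ij}=\Delta_i+\Delta_j-\Delta_k$. The ratio $\Phi/G$ is $\prod_{i<j}\varphi(\sigma x_{ij})^{\Delta_{ij}}$ times its antiholomorphic counterpart. Put
\begin{equation}
\mu_{ij}=\lambda(\Delta_i)^2+\lambda(\Delta_j)^2-\lambda(\Delta_k)^2 .
\end{equation}
By (\ref{sing}), the function $\frac12\sum_{i<j}\mu_{ij}|x_{ij}|^2$ has the same non-integrable singularities as $\langle R\prod V\rangle/G$. Adding and subtracting it, and using (\ref{log}), we get
\begin{equation}
\frac{\delta G}{G}=\frac{\delta C_{123}}{C_{123}}-2\sum_{i<j}\delta\Delta_{ij}\log|w_{ij}| ,
\end{equation}
where the first term is the integral of the subtracted density. That integral is M\"obius invariant, so it does not depend on the three positions.

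To make it explicit, consider the triangle $x_1,x_2,x_3$. The chamber in which $x_k$ is the middle point opens by the interior angle at $x_k$. It is therefore widest when $x_{ij}$ is the longest side. Send $(w_i,w_j,w_k)$ to $(0,1,\infty)$ and call $t$ the image of $z$. Then
\begin{equation}
x_{ji}=\frac1{t(1-t)},\qquad x_{jk}=t\,x_{ji},\qquad x_{ki}=(1-t)\,x_{ji},
\end{equation}
and $x_{ij}$ is the longest side in the lens $\mathcal L=\{|t|<1,\ |1-t|<1\}$. In $\mathcal L$ the ray $u=\sigma x_{ji}>0$ lies in the widest chamber. Summing over cyclic permutations we obtain
\begin{equation}
\label{deltaC}
\frac{\delta C_{123}}{C_{123}}=\sum_{(i,j,k)}\int_{\mathcal L}d^2t\;
\frac{|M_{ijk}(t)|^2-\frac12\left(\mu_{ij}+\mu_{jk}|t|^2+\mu_{ik}|1-t|^2\right)}{|t|^2|1-t|^2},
\end{equation}
where
\begin{equation}
\label{M}
M_{ijk}(t)=\sqrt{\frac3\pi}\int_0^\infty\frac{du}{u^2}\Big[1-\varphi(u)^{\Delta_{ij}}\varphi(tu)^{\Delta_{jk}}\varphi\big((1-t)u\big)^{\Delta_{ik}}\Big].
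\end{equation}
The result is finite, real, symmetric in the three fields and independent of $c$.

\subsection{The conformal algebra}
\label{algebra}

To test local conformal symmetry we need descendants, and so we realize $\sqrt T$ as an operator. Let $\psi,\psi'$ be $L_0$ eigenvectors in an irreducible unitary module of highest weight $h\geq0$. Scaling gives
\begin{equation}
\bra{\psi'}E_\sigma(z)\ket\psi=z^{h_{\psi'}-h_\psi}f_{\psi'\psi}(\sigma/z).
\end{equation}
By (\ref{tanh}), $f_{\psi'\psi}$ is a thermal two-point function. It is even and holomorphic near $u=0$. Under the exponential map each descendant becomes a finite combination of states of the same module, with coefficients equal to $\sigma^h$ times polynomials in $\sigma$. For $\Re u>0$ we thus have a convergent expansion
\begin{equation}
f_{\psi'\psi}(u)=u^{2h}\sum_{k\geq0}P_k(u)\,e^{-2(h+k)u},
\end{equation}
with polynomials $P_k$ of bounded degree.

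If $h>0$ this decays exponentially. If $h=0$ it does so after removing $P_0$, which is a product of two thermal one-point functions and hence even. We drop $P_0$ in that case, following the rule of \cite{HvU} that integer powers of $s$ do not contribute to the Schwinger integral. With $\hat f$ the decaying part of $f$, we set
\begin{equation}
\mathcal M[f]=\sqrt{\frac3\pi}\int_0^\infty\frac{du}{u^2}\big[\hat f(0)-\hat f(u)\big],\qquad
\bra{\psi'}\sqrt T(z)\ket\psi=z^{h_{\psi'}-h_\psi-1}\mathcal M[f_{\psi'\psi}].
\end{equation}
The modes in $\sqrt T(z)=\sum_kQ_kz^{-k-1}$ are then well defined on states of finite level. On a highest weight state $Q_0=\lambda(h)$, and in particular $Q_0\ket0=0$.

Since every $\tau_n\ket0$ is quasi-primary,
\begin{equation}
[L_n,E_\sigma(z)]=z^n\big(z\partial_z+(n+1)\sigma\partial_\sigma\big)E_\sigma(z),\qquad n=0,\pm1 .
\end{equation}
For matrix elements this identity extends analytically along the ray $\sigma/z>0$. A rescaling of $u$ shows that $\mathcal M[uf']=\mathcal M[f]$, and therefore
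\begin{equation}
\label{LQ}
[L_n,\sqrt T(z)]=\partial_z\big(z^{n+1}\sqrt T(z)\big),\qquad [L_n,Q_k]=-k\,Q_{n+k},\qquad n=0,\pm1 .
\end{equation}
The case $n=1$ is the relation which fails for the ordering of \cite{HvU}.

The perturbation changes $H$ by $-\epsilon\int_0^{2\pi}d\phi\,R(e^{i\phi})$ and leaves the spin unchanged. As for a local marginal field \cite{CNW}, we complete this to
\begin{equation}
\label{dL}
\delta L_n=-\pi\sum_kQ_{n+k}\bar Q_k,\qquad \delta\bar L_n=-\pi\sum_kQ_k\bar Q_{n+k},\qquad n=0,\pm1 .
\end{equation}
Only finitely many terms contribute between states of finite level. From (\ref{LQ}),
\begin{align}
[L_n,\delta L_l]+[\delta L_n,L_l]&=-\pi\sum_k\big[(n+k)-(l+k)\big]Q_{n+l+k}\bar Q_k=(n-l)\,\delta L_{n+l},\nonumber\\
[L_n,\delta\bar L_l]+[\delta L_n,\bar L_l]&=-\pi\sum_k(-k+k)\,Q_{n+k}\bar Q_{l+k}=0,
\end{align}
and likewise for two barred generators. \emph{The global conformal algebra closes to first order.}

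The first-order shifts of both weights, for all states, are the eigenvalues of $-\pi Q_0\bar Q_0$ on the joint eigenspaces of $L_0$ and $\bar L_0$. A primary of any spin is shifted by $-\pi\lambda(h)\lambda(\bar h)$, in agreement with (\ref{main}).

Now suppose that some $\delta L_{-2}$ preserved the relation $[L_0,L_{-2}]=2L_{-2}$, that is,
\begin{equation}
\label{need}
[L_0,\delta L_{-2}]-2\,\delta L_{-2}+[\delta L_0,L_{-2}]=0 .
\end{equation}
Take the matrix element between $\ket{T\overline T}=L_{-2}\bar L_{-2}\ket0$ and $\ket{\overline T}=\bar L_{-2}\ket0$. The first two terms cancel, whatever $\delta L_{-2}$ is. Let $q_T$ be the eigenvalue of $Q_0$ on $L_{-2}\ket0$. Using $Q_0\ket0=0$, the last term is
\begin{equation}
\label{obstruction}
\bra{T\overline T}\,[\delta L_0,L_{-2}]\,\ket{\overline T}=-\pi\left(\frac c2\right)^2q_T^2 .
\end{equation}
Virasoro symmetry thus requires $q_T=0$. This argument uses only the diagonal part $-\pi Q_0\bar Q_0$ of $\delta L_0$, so it applies to non-covariant orderings as well.

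We can compute $q_T$ for any factorizing ordering. Its map $F(x)=x-sx^3+\dots$ is odd, and the Schwarzian derivative $S$ of $F$ has $S(0)=-6s$. Place the two stress tensors at $x=0$ and $x=1$ and use $T\to F'^2T+\frac c{12}S$. This gives
\begin{equation}
\label{TT}
\frac{\bra TE(1)\ket T}{c/2}=\left(\frac{F'(1)}{F(1)^2}\right)^2-\frac c{12}\,s\,S(1).
\end{equation}
The first term is the matrix element in a primary of weight $2$. There are three consequences.
\begin{itemize}
\item For the covariant ordering $S=-6s$, so the second term is a polynomial and
\begin{equation}
q_T=\lambda(2)=\sqrt{\frac3\pi}\;\frac{3+\pi^2}{9}.
\end{equation}
\item For the standard ordering $S(1)=-6s(1+s)/v^2$ with $v=1+2s$, so (\ref{TT}) equals $v^{-1}+\frac c{16}(2s-v^{-1}+v^{-2})$. The Schwinger integral of $v^{-\Delta/2}$ is $\lambda_{\rm st}(\Delta)$, and $\lambda_{\rm st}(4)=\frac32\lambda_{\rm st}(2)$. Hence
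\begin{equation}
q_T=\sqrt{\frac\pi2}\left(1+\frac c{32}\right).
\end{equation}
\item For any factorizing ordering whose Schwinger integrals exist, $q_T$ is affine in $c$. If the ordering shifts primaries of weight $2$, then $q_T$ vanishes for at most one value of $c$.
\end{itemize}
\emph{For both the covariant and the standard ordering, Virasoro symmetry is broken at first order for every $c>0$.} The states $\ket T$ and $\ket{\overline T}$ keep their weights, while $\ket{T\overline T}$ does not.

The breaking is also visible for $h>0$, where no polynomial is dropped. The level-two quasi-primary and its squared norm are
\begin{equation}
\chi=\Big(L_{-2}-\frac{3L_{-1}^2}{2(2h+1)}\Big)\ket h,\qquad \nu=\frac c2+\frac{h(8h-5)}{2h+1},
\end{equation}
and we suppose $\nu>0$. Since $L_2\chi=\nu\ket h$, the field $\chi$ transforms into $F'^{\,h+2}\chi+\frac\nu6SF'^{\,h}V$. With $S=-2\sigma^2$ and $\langle\chi V\rangle=0$ we get $f_{\chi\chi}/\nu=\varphi^{2h+4}+\frac\nu9u^4\varphi^{2h}$. The eigenvalue of $Q_0$ on $\chi$ is therefore
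\begin{equation}
\label{qchi}
q_\chi=\lambda(h+2)-\frac\nu9\sqrt{\frac3\pi}\int_0^\infty du\;u^2\varphi(u)^{2h}.
\end{equation}
This is strictly decreasing in $c$. For each $h>0$ it differs from $\lambda(h)$, and so splits the Virasoro multiplets with $\bar h>0$, at all but at most one value of $c$.

Finally, \emph{no covariant root with $\lambda(\Delta)\neq0$ is a local chiral field}, whichever ordering it comes from. Suppose that the $Q_k$ act within each Virasoro module and obey (\ref{LQ}). Then $Q_k\ket0=0$ for $k>0$, and $Q_{-1}\ket0=0$ because the vacuum module has no state of weight one. Commuting with $L_{-1}$ extends this to all $k$, so $\sqrt T(z)\ket0=0$. Locality would mean $(z-w)^N[\sqrt T(z),V(w,\bar w)]=0$ for some $N$. Acting on $\ket0$ and setting $w=0$, as in Goddard's uniqueness argument \cite{Goddard}, would give $\sqrt T(z)\ket\Delta=0$ and hence $\lambda(\Delta)=0$. In annihilating the vacuum, $\sqrt T$ resembles the light-ray operators of \cite{KSD}.

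\section{Conclusions and outlook}
\label{conclusions}
\setcounter{equation}{0}

Covariance and factorization single out one ordering of the powers of the stress tensor. The Root-$T\overline T$ operator built from it removes the violation of special conformal symmetry found in \cite{HvU}, for any number of fields. It gives the weights (\ref{main}) and the couplings (\ref{deltaC}). The deformed theory is globally conformal to first order but has no Virasoro symmetry, so this operator does not generate a family of ordinary two dimensional CFTs.

These statements have three limitations. First, we have not defined multiple insertions of $R$, so we say nothing about the beta function at second order.

Second, for $m\geq3$ the definition includes a choice of branch. Any covariant rule which keeps $\theta$ a fixed angle away from the chamber boundaries gives the same $\delta\Delta$ and satisfies (\ref{cov}), but it may change $\delta C_{123}$. The results of subsection \ref{algebra} involve no such choice. They give the same weights as the Euclidean correlators, but we have not compared the two descriptions further, nor shown that the deformed correlators admit an operator product expansion in local fields.

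Third, we evaluated the obstruction (\ref{obstruction}) only for factorizing orderings. Whether one of the other covariant orderings preserves Virasoro symmetry remains open. Its square root would necessarily be non-local, and for every $c$ its zero mode would have to annihilate $\ket T$.

\appendix

\section{The semi-classical limit}
\label{semi}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

On the positive axis $\varphi$ decreases from its maximum at $u=0$, so Laplace's method applies to (\ref{main}). From
\begin{equation}
\label{laplace}
\varphi(u)^{2\Delta}=e^{-\Delta u^2/3}\Big(1+\frac{\Delta u^4}{90}+\dots\Big)
\end{equation}
we obtain
\begin{equation}
\label{large}
\lambda(\Delta)=\sqrt\Delta\,\Big(1-\frac1{40\Delta}+O(\Delta^{-2})\Big),\qquad
\delta\Delta=-\pi\Big(\Delta-\frac1{20}\Big)+O(\Delta^{-1}).
\end{equation}
The leading term is classical and agrees with (\ref{standard}), whose expansion is $-\pi(\Delta-\frac12)+O(\Delta^{-1})$.

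For the level-two state, (\ref{qchi}) can be written as
\begin{equation}
q_\chi-\lambda(h)=-\sqrt{\frac3\pi}\int_0^\infty du\;\varphi^{2h}\left[\frac{\varphi^4-1}{u^2}+\frac\nu9u^2\right].
\end{equation}
Insert (\ref{laplace}), $(\varphi^4-1)/u^2=-\frac23+\frac{11}{45}u^2+\dots$ and $\nu=4h+\frac{c-9}2+O(h^{-1})$. The terms of order $h^{-1/2}$ cancel, leaving
\begin{equation}
q_\chi-\lambda(h)=-\frac{5c-11}{40\,h^{3/2}}+O(h^{-5/2}).
\end{equation}

For three fields let $\Delta_{ij}=\Lambda d_{ij}$ with all $d_{ij}>0$, and take $|\arg t|,|\arg(1-t)|\leq\pi/4$. For $u=a+ib$ with $|b|\leq a$ we have $|\sinh u|^2=\sinh^2a+\sin^2b\geq|u|^2$, so each factor in (\ref{M}) has modulus at most one. After rescaling $u$ by $\Lambda^{-1/2}$, dominated convergence gives
\begin{equation}
\lim_{\Lambda\to\infty}\frac{M_{ijk}(t)}{\sqrt\Lambda}=\sqrt{\tfrac12\left(d_{ij}+d_{jk}t^2+d_{ik}(1-t)^2\right)} .
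\end{equation}
In this region the quantum root therefore tends to the square root of $\langle T\prod V\rangle/G=\frac12\sum_{i<j}\Delta_{ij}x_{ij}^2$.

\section{Free scalar CFT}
\label{free}

For a free scalar $T=\frac12J^2$, and the classical deformation is a rescaling of the action with $\delta\Delta=-\pi\Delta$ \cite{HvU}. Equation (\ref{large}) reproduces this at large $\Delta$. At finite weight the two deformations always differ, because $\sinh u/u<e^{u^2/6}$ for $u>0$ implies $\lambda(\Delta)^2<\Delta$.

The current $J$ is a local primary root of $2T$. This does not contradict subsection \ref{algebra}, since $J_{-1}\ket0$ lies outside the Virasoro vacuum module. The current cannot be obtained by ordering the stress tensor alone.

\section{Proof of properties of the Schwinger integral}
\label{proofs}
\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}

\emph{The cylinder correlator.} The function $C$ is holomorphic when all $y_{j,j+1}$ and $\bar y_{j,j+1}$ have positive real part. The covector $\bra0V_1$ overlaps only with states whose weights are $\Delta_1$ plus non-negative integers. Hence
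\begin{equation}
\label{K}
C=e^{-\Delta_1(y_{12}+\bar y_{12})}K(q,\bar q;y_{23},\bar y_{23},\dots),\qquad q=e^{-y_{12}},\quad \bar q=e^{-\bar y_{12}},
\end{equation}
with $K$ holomorphic also at $q=0$ and $\bar q=0$.

Moreover, $K$ is bounded when all these real parts are at least some $t>0$. To see this, take a factor $e^{-tH/2}$ from each end of every propagator and absorb it in the neighbouring field. What remains of each propagator is bounded, because $L_0,\bar L_0\geq0$ (and $\geq\Delta_1$ in the first one). For $m\leq3$ the same facts follow from the explicit correlators.

\emph{Continuation and convergence.} The expression $G(\zeta,\bar\zeta)=\prod_j(\zeta_j\bar\zeta_j)^{-\Delta_j}C(\log\zeta,\log\bar\zeta)$ continues the plane correlator to independent, radially ordered $\zeta$ and $\bar\zeta$. The global Ward identities are holomorphic differential equations, so they hold on this whole domain, separately in each chirality. We write
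\begin{equation}
\label{frame}
\Phi=\prod_j\big(|x_j|^4\,\partial_x\zeta_j\,\partial_{\bar x}\bar\zeta_j\big)^{\Delta_j}\,G(\zeta,\bar\zeta).
\end{equation}

Let $\theta$ be at an angle at least $\alpha>0$ from the chamber boundaries, and let $\mathcal S=\{|\arg\sigma-\theta|<\alpha/2\}$. There are at most $m(m-1)$ boundary directions, so for the bisector of the widest chamber we can take $\alpha=\pi/(m(m-1))$. For a small $\kappa>0$ we use one of the frames
\begin{equation}
{\rm A}:\ \ \zeta_j=1+\kappa e^{i\theta}\,\frac{e^{2\sigma x_{jm}}-1}{2\sigma}\quad(|\sigma|<2\kappa),\qquad
{\rm B}:\ \ \zeta_j=e^{2\sigma x_{jm}}\quad(\sigma\in\mathcal S),
\end{equation}
and, independently, one of the conjugate frames for $\bar\zeta$.

In frame A, $\log\zeta_j=\kappa e^{i\theta}x_{jm}+O(\kappa^2)$. For small $\kappa$ the points are thus radially ordered, with gaps bounded below. The same holds in frame B for $|\sigma|\geq\kappa$. The two frames differ by an affine map which is the identity at $\sigma=\kappa e^{i\theta}/2$. By the Ward identities they give the same $\Phi$ near this point, and hence on their connected overlap.

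Frame B reproduces (\ref{Phi}). Frame A is a M\"obius function of (\ref{tanh}), so near the origin it reproduces the series (\ref{coord}), which is even in $\sigma$ and in $\bar\sigma$. By (\ref{K}), the holomorphic sector in frame B contributes at most a constant times
\begin{equation}
\label{decay}
|\sigma|^{\sum_j\Delta_j}\,e^{-2\Delta_1\Re(\sigma x_{12})},\qquad |\sigma|\geq\kappa .
\end{equation}
So $\Phi$ is holomorphic and bounded on $D_\kappa\times\overline D_\kappa$, where $D_\rho=\{|\sigma|<\rho\}\cup\mathcal S$ and the bar denotes complex conjugation.

Let $\Psi$ be any function which is holomorphic on $D_\rho\times\overline D_\rho$, bounded there by $B$, and even in each variable near zero. By the Schwarz lemma its doubly subtracted form is bounded by $4B\min(1,|\sigma/\rho|^2)\min(1,|\bar\sigma/\rho|^2)$. The integral $I[\Psi]$ in (\ref{def}) therefore converges absolutely, and
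\begin{equation}
\label{bound}
|I[\Psi]|\leq\frac{48B}{\pi\rho^2}.
\end{equation}
Cauchy's theorem lets us rotate each ray within the chamber. Evenness gives the same value for $\theta+\pi$, since the two measures change sign together. For the widest chamber all constants are locally uniform in $z\neq w_j$. This proves the first two properties.

\emph{The limit $z\to w_j$.} One of the $x$'s now tends to infinity, while the others tend to distinct finite points. Since $\theta$ stays an angle $\alpha$ from the boundaries, the distant point is either first or last in the ordering. Replacing $\theta$ by $\theta+\pi$ if necessary, we call it $x_1$. We choose $\kappa$ using only the remaining points, and put
\begin{equation}
X=x_{1m},\qquad u=\sigma X,\qquad \bar u=\bar\sigma\bar X,\qquad \rho=1/|X| .
\end{equation}
On $D_\rho$ either $|u|<1$ or $|\arg u|\leq(\pi-\alpha)/2$. There $\varphi(u)$ is bounded and decays exponentially, and $|(e^{2u}-1)/2u|$ is bounded below.

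Suppose first that $|\sigma|,|\bar\sigma|<\kappa$, and use frame A. Then $|\zeta_1|\geq{\rm const}\cdot|X|$, so $q=\zeta_2/\zeta_1=O(\rho)$. By (\ref{K}), $\zeta_1$ enters (\ref{frame}) only through $q$ and through the factor
\begin{equation}
\left(\frac{\partial_x\zeta_1}{\zeta_1^2}\right)^{\Delta_1}=\big(\kappa e^{i\theta}X^2\big)^{-\Delta_1}\varphi(u)^{2\Delta_1}\big(1+O(\rho)\big).
\end{equation}
The powers of $X$ and $\bar X$ cancel against $|x_1|^{4\Delta_1}$ up to a bounded factor. All other factors are bounded holomorphic functions of $\sigma,\bar\sigma,q,\bar q$ on a fixed polydisc, so Cauchy's estimates bound their variation. Normalizing with $\Phi(0,0)=G$ we find
\begin{equation}
\Phi=\varphi(u)^{2\Delta_1}\varphi(\bar u)^{2\Delta_1}\Big[G+O\big(\rho\,(1+|u|+|\bar u|)\big)\Big].
\end{equation}

Suppose instead that $|\sigma|\geq\kappa$, and use frame B in that sector. Since $\Re(\sigma x_{12})\geq|\sigma||x_{12}|\sin(\alpha/2)$, the factor (\ref{decay}) is exponentially small in $|X|$, and so is $\varphi(u)$. The remaining factors grow at most as a power of $|X|$. The case $|\bar\sigma|\geq\kappa$ is the same. Altogether,
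\begin{equation}
\sup_{D_\rho\times\overline D_\rho}\Big|\Phi-G\,\varphi(u)^{2\Delta_1}\varphi(\bar u)^{2\Delta_1}\Big|=O(\rho).
\end{equation}
By (\ref{bound}) this difference contributes $O(|X|)$ to (\ref{def}). The main term contributes $\lambda(\Delta_1)^2|X|^2G$, after rotating $u$ and $\bar u$ to the positive axis. Since $X=(w_1-z)^{-1}+O(1)$, this proves (\ref{sing}).

\end{document}
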